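\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hole}{{\diamond}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title{Universal Extensions of Sofic Shifts on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T\"orm\"a proved that on $\Z^2$, the universal extension by a subshift $Y$ preserves soficness if and only if $Y$ is finite. We prove this dichotomy on every finitely generated amenable group that is not virtually cyclic, and on every one-ended group that splits over an amenable subgroup. A single strongly irreducible sofic shift over the alphabet of $Y$ detects all infinite $Y$, and on $\Z^d$ with $d \geq 2$, so does a single countably covered one. As a consequence, we determine the infinite finitely generated amenable groups and the one-ended right-angled Artin groups on which the dichotomy holds.
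\end{abstract}

\maketitle

\section{Introduction}

A sofic shift is defined by local rules together with an existential quantifier over a hidden layer. The \emph{universal extension} $A(X,Y)$, introduced by T\"orm\"a \cite{To15}, adds a universal quantifier: its points are configurations with holes that land in $X$ whenever the holes are filled from a point of $Y$. When $Y$ is the binary full shift, it is the multi-choice shift of \cite{LoMaPa13}. On $\Z$, the extension of one sofic shift by another is sofic. The main theorem of \cite{To15} says that on $\Z^2$, the subshift $A(X,Y)$ is sofic for all sofic $X$ only if $Y$ is finite, and that it suffices to test countably covered $X$. Its proof simulates a counter machine in the plane and applies a counting argument as in \cite{KaMa13}. Other nonsoficness results on $\Z^d$ can be found in \cite{DeRo22,GlMi26}, but we know of no later improvement of this theorem.

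On other groups, the closest work concerns effective subshifts. Nonsofic ones were constructed on amenable groups in \cite{AuBaSa17}, and on the larger class of \emph{extraterrestrial} groups in \cite{BaBlSaSa25}. The forbidden patterns of these examples are produced by a Turing machine, while we may only use local rules and a subshift $Y$ that is not of our choosing. In the opposite direction, every effective subshift is sofic on a \emph{self-simulable} group such as $F_2 \times F_2$ \cite{BaSaSa21,BlSa26}.

In this article, we prove T\"orm\"a's dichotomy for all one-ended groups that satisfy a geometric condition, which we call having \emph{thin walls}. This covers all amenable groups that are not virtually cyclic, with no assumption on torsion or the word problem, and all one-ended groups that split over an amenable subgroup. Theorem~\ref{thm:Main} contains the theorem of \cite{To15} as the case $\Z^2$, and gives its countably covered form in every dimension $d \geq 2$. Within the amenable groups and within the one-ended right-angled Artin groups, the range we obtain is the largest possible. The dichotomy is false for some one-ended groups, and we do not classify all groups that satisfy it.

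From \cite{To15} we keep the plan of storing two tables far apart and letting $Y$ choose which entries are compared. From \cite{BaBlSaSa25} we take the notion of a UFO and the idea of cutting and pasting along one. In place of a machine, we draw a Boolean formula in the configuration, much as graphs are drawn in pictures in \cite{KaMo01}. The main work is to draw it with bounded overlap in an arbitrary group of our class, for which we use two theorems on network design \cite{ChSh08,LaNaSaSi09}.

\section{Definitions}

Let $G$ be an infinite group with a fixed finite symmetric generating set. Its Cayley graph joins $g$ to $gh$ for each generator $h$. We write $\dist$ for the word metric and $B_r$ for the closed ball of radius $r$ around $1_G$. The group is \emph{one-ended} if removing a finite set from this graph always leaves exactly one infinite component. We write $[E] \in \{0,1\}$ for the truth value of a statement $E$.

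For a finite alphabet $S$, the group acts on $S^G$ by $(gx)_h = x_{g^{-1}h}$, and a \emph{subshift} is a closed invariant set. An \emph{SFT} is a subshift defined by finitely many forbidden patterns, and a \emph{sofic shift} is the image of an SFT under a symbol map. One can always choose the SFT so that its rules only constrain the edges of the Cayley graph. A sofic shift is \emph{countably covered} if it is the image of a countable SFT. A subshift $X$ is \emph{strongly irreducible} if there is $r$ such that for all $x, x' \in X$ and all $D, D' \subset G$ at distance more than $r$, some point of $X$ agrees with $x$ on $D$ and with $x'$ on $D'$.

In a graph, a vertex set $Z$ \emph{$r$-separates} $U$ from $O$ if every path of length at most $r$ from $U$ to $O$ meets $Z$. A \emph{$(\lambda,k,r)$-UFO} is a triple $(U,Z,O)$ of finite nonempty vertex sets such that $|U| \geq \lambda|Z|$, some bijection $U \to O$ moves every vertex by at most $k$, and $Z$ $r$-separates $U$ from $O$. The group $G$ is \emph{extraterrestrial} if for all $\lambda$ there is $k$ such that its Cayley graph has a $(\lambda,k,r)$-UFO for all $r$. Up to inessential changes, these definitions are from \cite{BaBlSaSa25}.

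We also use Yu's \emph{property A} for subsets of $G$ with the word metric. It holds for finite sets and amenable subgroups, and passes to subsets and bounded neighborhoods. We only need the following consequence, the metric sparsification property of \cite{ChTeWaYu08}; see \cite[Proposition~3.2 and Theorem~3.8]{BrNiSpWiWr13}.
\begin{itemize}
\item[(A)] If $W \subset G$ has property A, then for all $r$ there is $\rho$ such that every finite $U \subset W$ has a subset of size at least $|U|/2$ which is a union of sets of diameter at most $\rho$ at mutual distances more than $r$.
\end{itemize}

\begin{definition}
The group $G$ has \emph{thin walls} if for all $\lambda$ there are $k$ and a set $W \subset G$ with property A such that for all $r$, there is a $(\lambda,k,r)$-UFO $(U,Z,O)$ with $U \subset W$.
\end{definition}

The UFOs in the next lemma are those of \cite[Section~5]{BaBlSaSa25}. We repeat the construction to keep track of $W$.

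\begin{lemma}
\label{lem:Examples}
The group $G$ has thin walls in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is amenable.
\item[(b)] $G$ has an amenable subgroup $H$ whose Schreier graph $H \backslash G$ has at least two ends. This holds if $G$ is a nontrivial amalgam or an HNN extension over $H$ \cite{Sc77}.
\item[(c)] $G$ is extraterrestrial and has property A.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), let $U = W$ be a F\o lner set, $Z$ its outer boundary, and $O$ a translate of $U$ disjoint from it. In case (c), let $W = G$.

In case (b), let $Z_0 \subset G$ be a finite set such that removing the cosets $Hz$ for $z \in Z_0$ leaves two infinite components of $H \backslash G$. For an integer $n \geq 2\lambda|Z_0|$, let $g_1, \ldots, g_n$ and $g'_1, \ldots, g'_n$ represent distinct cosets in the first and the second component, respectively. Put $k = \max_i \dist(g_i,g'_i)$ and $W = \bigcup_i Hg_i$. Given $r$, let $r' = r + \max_i \dist(1_G,g_i) + \max_{z \in Z_0} \dist(1_G,z)$, and choose a finite nonempty $E \subset H$ such that $E' = E(H \cap B_{r'})$ has at most $2|E|$ elements. Put $U = \bigcup_i Eg_i$, $O = \bigcup_i Eg'_i$ and $Z = E'Z_0$. A path of length at most $r$ from $hg_i \in U$ to $O$ contains a vertex $h'z$ with $h' \in H$ and $z \in Z_0$. Then $\dist(h,h') \leq r'$, so $h'z \in Z$.
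\end{proof}

\section{The Universal Extension}

\begin{definition}[\cite{To15}]
Let $X, Y \subset S^G$ be subshifts, and let $\hole \notin S$. For $x \in (S \cup \{\hole\})^G$ and $y \in S^G$, define $x^{(y)}_g = y_g$ if $x_g = \hole$, and $x^{(y)}_g = x_g$ otherwise. The \emph{universal extension} of $X$ by $Y$ is the subshift
\[ A(X,Y) = \{ x \in (S \cup \{\hole\})^G \;|\; \forall y \in Y : x^{(y)} \in X \}. \]
If $X$ and $Y$ have different alphabets, we use their union.
\end{definition}

We first record three situations in which the extension is sofic. All three are adaptations of arguments in \cite{To15}.

\begin{proposition}
\label{prop:Finite}
If $X$ is sofic and $Y$ is finite, then $A(X,Y)$ is sofic.
\end{proposition}

\begin{proof}
Every finite subshift is an SFT. Indeed, if its points are determined by their restrictions to $B_r$, then it is defined by its patterns on $B_{r+1}$. Hence the enumerations $(y^1,\ldots,y^n)$ of $Y$ form an SFT. Let $\phi$ be a symbol map from an SFT $\mathcal V$ onto $X$. Consider the tuples $(x,y^1,\ldots,y^n,z^1,\ldots,z^n)$ in which the $y^i$ enumerate $Y$, and $z^i \in \mathcal V$ satisfies $\phi(z^i) = x^{(y^i)}$ for all $i$. They form an SFT, which projects onto $A(X,Y)$.
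\end{proof}

\begin{proposition}
\label{prop:Cyclic}
If $G$ is virtually cyclic and $X$ and $Y$ are sofic, then $A(X,Y)$ is sofic.
\end{proposition}

\begin{proof}
Let $H \cong \Z$ be a normal subgroup with a finite transversal $T$, and recode each configuration $x$ as the sequence $((x_{ht})_{t \in T})_{h \in H}$. A $G$-subshift is sofic if and only if its recoding is a sofic $\Z$-subshift. For the `if' direction, use a finite SFT to mark one coset of $H$, and write the cover of the recoding on that coset. The recoding of $A(X,Y)$ is defined by forbidding each word that can be filled from a word of $Y$ so as to leave the language of $X$. These words form a regular language, so the recoding is sofic.
\end{proof}

A group with decidable word problem is \emph{self-simulable} if and only if every subshift defined by a recursively enumerable set of forbidden patterns is sofic \cite{BaSaSa21}.

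\begin{proposition}
\label{prop:SelfSim}
Let $G$ be self-simulable with decidable word problem. If $X$ is sofic and the language of $Y$ is recursive, then $A(X,Y)$ is sofic.
\end{proposition}

\begin{proof}
By compactness, the patterns that do not occur in $X$ are recursively enumerable. Hence so are the patterns that can be filled from $Y$ to give one of them, and forbidding these defines $A(X,Y)$.
\end{proof}

\section{Main Theorem}

\begin{theorem}
\label{thm:Main}
Let $G$ be a finitely generated one-ended group with thin walls, and let $S$ be an alphabet with at least two symbols. There is a strongly irreducible sofic shift $X \subset S^G$ such that for every subshift $Y \subset S^G$, the following are equivalent:
\begin{enumerate}
\item $Y$ is finite.
\item $A(X',Y)$ is sofic for all sofic shifts $X'$ over all alphabets.
\item $A(X,Y)$ is sofic.
\end{enumerate}
If $G = \Z^d$ with $d \geq 2$, there is also a countably covered sofic shift $X_c \subset S^G$, independent of $Y$, such that these conditions are equivalent to
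\begin{enumerate}
\item[(4)] $A(X_c,Y)$ is sofic.
\end{enumerate}
\end{theorem}

We first construct $X$, which checks that a formula drawn in the configuration is satisfiable. Then we show that if $A(X,Y)$ is sofic, a drawn formula can compare only boundedly many bits per vertex of a cut. The remaining lemmas provide the geometry needed to violate this bound.

Assume that $0,1 \in S$, and let $\ell \geq 2$. A \emph{label} is a pair $\omega = (\mathcal R,\pi)$, where $\mathcal R \subset S \times \{0,1\}^{14}$ and $\pi : \{1,\ldots,14\} \to B_{39\ell} \times \{1,\ldots,14\}$. We call the $14$ coordinates \emph{tracks}, and the values of $\pi$ \emph{pointers}. A pair $(x,\beta)$ with $x \in S^G$ and $\beta \in (\{0,1\}^{14})^G$ \emph{obeys} $\omega$ at $g$ if $(x_g,\beta_g) \in \mathcal R$, and $\beta_g(i) = \beta_{gh}(i')$ whenever $\pi(i) = (h,i')$.

\begin{lemma}
\label{lem:Code}
If $\ell$ is large enough, there are nonempty sets $E_\omega \subset B_\ell \setminus \{1_G\}$, one for each label, such that $E_\omega \mathbin{\triangle} gE_{\omega'} \subset \{1_G,g\}$ implies $g = 1_G$ and $\omega = \omega'$.
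\end{lemma}

\begin{proof}
Let $n = |B_\ell|$. Since $|B_{39\ell}| \leq n^{39}$, the number of labels is bounded by a fixed polynomial in $n$. Choose the sets independently and uniformly. Each is empty with probability $2^{1-n}$, and for nonempty sets the inclusion forces $g \in B_{2\ell}$.

Fix $(\omega,\omega',g)$ with $\omega \neq \omega'$ or $g \neq 1_G$. The inclusion imposes the equations $[h \in E_\omega] = [g^{-1}h \in E_{\omega'}]$ for $h \in B_\ell \setminus \{1_G,g\}$. Each ties a random bit to another bit or a constant, and the ties form disjoint paths and cycles of length at least two. So at least $(n-2)/2$ of the equations are linearly independent modulo $2$, and the inclusion has probability at most $2^{1-n/2}$. A union bound finishes the proof.
\end{proof}

Fix such $\ell$ and $E_\omega$. The \emph{window} of $g \in G$ is $gB_{3\ell}$. We say that $x$ \emph{shows} $\omega$ at $g$ if it equals the indicator function of $gE_\omega$ on $gB_{3\ell} \setminus \{g\}$. Let $\tilde X$ be the SFT of pairs $(x,\beta)$ that obey $\omega$ at $g$ whenever $x$ shows $\omega$ at $g$, and let $X \subset S^G$ be its projection to the first layer.

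\begin{lemma}
\label{lem:Irreducible}
The sofic shift $X$ is strongly irreducible.
\end{lemma}

\begin{proof}
Let $(x,\beta), (x',\beta') \in \tilde X$, and let $\dist(D,D') > 100\ell$. Let $\Omega$ be the union of all balls of radius $3\ell$ that avoid $D \cup D'$. Define $z$ to be $1$ on $\Omega$, equal to $x$ on $DB_{3\ell} \setminus \Omega$, and equal to $x'$ on $D'B_{3\ell} \setminus \Omega$. These three sets partition $G$.

A ball of radius $3\ell$ that meets $gB_{3\ell}$ also meets $g(B_{3\ell} \setminus B_\ell)$, as it is connected and too large to lie in $gB_\ell$. Hence $z$ shows no label in a window that meets $\Omega$. Every other window lies in $DB_{3\ell} \setminus \Omega$ or in $D'B_{3\ell} \setminus \Omega$. Taking $\beta$ on $DB_{42\ell}$ and $\beta'$ elsewhere, we see that $z \in X$.
\end{proof}

Let $P \subset G$ be a maximal set whose points have mutual distances more than $6\ell$, and let $\nu : G \to P$ send each element to a nearest point. Then $\dist(g,\nu(g)) \leq 6\ell$, and the window of $p \in P$ lies in $\nu^{-1}(p)$. Let $\Gamma$ be the graph on $P$ that joins distinct points at distance at most $13\ell$. The map $\nu$ sends adjacent elements to equal or adjacent vertices, so $\dist_\Gamma \leq \dist \leq 13\ell \dist_\Gamma$ on $P$. We write $\Delta$ for the maximum degree of $\Gamma$, and $N(p,r)$ for its closed balls. Paths and connectivity in $P$ refer to $\Gamma$.

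From now on, $Y \subset S^G$ is an infinite subshift. We fix $s \in S$ such that the binary image of $Y$ under the symbol map $y \mapsto ([y_g = s])_{g \in G}$ is infinite.

\begin{definition}
A \emph{layout} of a formula $\Phi$ in conjunctive normal form assigns a finite nonempty connected subset of $P$, called a \emph{wire}, to each variable and each clause. Every vertex must lie on at most $7$ wires. Each literal of a clause has a \emph{contact}, which is a vertex on the wires of both the clause and the variable. Some variables are \emph{inputs}, and each of them has a \emph{hole}, which is a vertex on its wire. A set of clauses is \emph{satisfiable at $y \in Y$} if it has a satisfying assignment in which every input with hole $h$ has the value $[y_h = s]$.
\end{definition}

We turn a layout into labels. At each vertex, reserve two tracks for each wire through it. For a variable, choose a rooted spanning tree of its wire, and use pointers to the parents to make one reserved track constant on the wire. At the hole $h$ of an input, let $\mathcal R$ equate this track with $[x_h = s]$.

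For a clause, list the vertices of its wire as $p_1,\ldots,p_n$ so that consecutive ones are at $\Gamma$-distance at most $3$. This is possible in every finite connected graph \cite{Se60}. Call its tracks \emph{in} and \emph{out}. Use a pointer to equate \emph{in} at $p_{i+1}$ with \emph{out} at $p_i$. Let the relations require that \emph{in} is $1$ at $p_1$, that \emph{out} is $0$ at $p_n$, and that if \emph{in} is $1$ and \emph{out} is $0$ at $p_i$, then some literal of the clause with contact $p_i$ is true. These conditions can be met exactly when the clause is true. All unused pointers are $\pi(i) = (1_G,i)$.

Every vertex $p$ on a wire now has a label $\omega(p)$. Let $x_\Phi$ be the configuration that is $1$ on the sets $pE_{\omega(p)}$, is $\hole$ at the holes, and is $0$ elsewhere. Note that changing the sign of a literal only changes the label at its contact.

\begin{lemma}
\label{lem:Encoding}
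If $\Phi$ is satisfiable at $y$, then $x_\Phi^{(y)} \in X$. If a set $\Psi$ of its clauses is not satisfiable at $y$, then no point of $X$ agrees with $x_\Phi^{(y)}$ on the windows of all vertices on the wires of the clauses and variables of $\Psi$.
\end{lemma}

\begin{proof}
The configuration $x_\Phi^{(y)}$ shows $\omega(p)$ at each labeled vertex $p$, which gives the second statement. For the first, it suffices to check that it shows nothing else. If it shows $\omega'$ at $g$, then $gB_\ell$ meets $pB_\ell$ for some labeled $p$. Both of these balls then lie in both windows, so $pE_{\omega(p)} \mathbin{\triangle} gE_{\omega'} \subset \{p,g\}$. By Lemma~\ref{lem:Code}, we have $g = p$ and $\omega' = \omega(p)$.
\end{proof}

\begin{definition}
A \emph{comparator} of radius $\rho$ with finite index set $I$ is a family of formulas $\Phi(a,b)$, where $a,b \in \{0,1\}^I$, with a common layout and common choices of tracks, trees and lists. The formulas differ only in signs: for each $\iota \in I$, one literal with contact $v_\iota$ has sign $a_\iota$, and another with contact $v'_\iota$ has sign $b_\iota$. We require the following.
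\begin{enumerate}
\item[(C1)] Each $\Phi(a,a)$ is satisfiable at every $y \in Y$.
\item[(C2)] For each $\iota$, there are $y \in Y$ and a set of clauses that is not satisfiable at $y$ whenever $a_\iota \neq b_\iota$. The wires of these clauses and of their variables lie in $N(v_\iota,\rho)$.
\end{enumerate}
An \emph{$r$-cut} of the comparator is a finite set $Z \subset P$ that, for each $\iota$, contains neither $v_\iota$ nor $v'_\iota$ and $r$-separates them.
\end{definition}

By (C1) and Lemma~\ref{lem:Encoding}, we have $x_{\Phi(a,a)} \in A(X,Y)$ for all $a$. The next lemma is the usual counting argument, localized as in \cite{BaBlSaSa25}.

\begin{lemma}
\label{lem:Counting}
Let $X' \subset X$ be a subshift such that $A(X',Y)$ is sofic. Then there are a constant $C$ and a function $\theta : \N \to \N$ with the following property. If a comparator of radius $\rho$ has a $\theta(\rho)$-cut $Z$, and $x_{\Phi(a,a)} \in A(X',Y)$ for all $a$, then $|I| \leq C|Z|$.
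\end{lemma}

\begin{proof}
Write $A(X',Y)$ as the image under a symbol map of an SFT $\mathcal V \subset \Lambda^G$ whose rules only constrain edges. Let $\rho' = 13\ell\rho + 3\ell$. By compactness, there is $\sigma \geq \rho'$ such that every pattern on $B_\sigma$ that respects the rules agrees on $B_{\rho'}$ with a point of $\mathcal V$. Put $\theta(\rho) = |B_\sigma|$ and $C = |B_{6\ell}| \log_2 |\Lambda|$.

Suppose that $|I| > C|Z|$. Then there are $a \neq a'$ such that $x_{\Phi(a,a)}$ and $x_{\Phi(a',a')}$ have preimages $z,z' \in \mathcal V$ that agree on $\nu^{-1}(Z)$. Choose $\iota$ with $a_\iota \neq a'_\iota$, and let $F$ be the component of $v_\iota$ in the subgraph of the Cayley graph induced by $v_\iota B_\sigma \setminus \nu^{-1}(Z)$. We have $v'_\iota \notin F$, since $\nu$ maps a simple path in $F$ to a walk of length less than $\theta(\rho)$ that avoids $Z$.

Every edge of $v_\iota B_\sigma$ that leaves $F$ ends in $\nu^{-1}(Z)$. So the pattern that equals $z$ on $F$ and $z'$ on the rest of $v_\iota B_\sigma$ respects the rules. Thus there is $x \in A(X',Y)$ whose restriction to $v_\iota B_{\rho'}$ equals $x_{\Phi(a,a)}$ on $F$ and $x_{\Phi(a',a')}$ outside $F$.

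The window of any $p \in N(v_\iota,\rho)$ is a connected subset of $v_\iota B_{\rho'} \cap \nu^{-1}(p)$, so it lies in $F$ or is disjoint from $F$. On all these windows, $x$ therefore agrees with $x_{\Phi(b,b')}$, where each sign is taken from $a$ if its contact is in $F$, and from $a'$ otherwise. We have $b_\iota = a_\iota \neq a'_\iota = b'_\iota$. By (C2) and Lemma~\ref{lem:Encoding}, $x^{(y)} \notin X$ for some $y \in Y$, a contradiction.
\end{proof}

We turn to geometry. Call $g,h \in G$ \emph{equivalent} if $[y_g = s] = [y_h = s]$ for all $y \in Y$. This relation is invariant under left translation, so its classes are the left cosets of a subgroup $K$. By the choice of $s$, the index of $K$ is infinite.

Given $\mu \in \N$, a \emph{shell} around $p \in P$ is a finite connected subset of $P$ that contains a whole sphere of $\Gamma$ centered at $p$, and also contains $\mu$ pairwise inequivalent vertices. A shell in $N(p,R) \setminus N(p,r)$ meets every path from $N(p,r)$ to the complement of $N(p,R)$.

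\begin{lemma}
\label{lem:Shells}
Let $G$ be one-ended.
\begin{enumerate}
\item[(a)] For all $\mu$, $r$ and $n$, there is $R$ such that for every $p \in P$, the set $N(p,R) \setminus N(p,r)$ contains $n$ disjoint shells around $p$.
\item[(b)] For all $q$, there is $R_0$ such that at least $q$ edges of $\Gamma$ leave every finite set of more than $R_0$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first show that for all $\mu'$, every large enough ball of $G$ contains $\mu'$ pairwise inequivalent points of $P$. Otherwise, a limit of left translates of $P$ is a set $P'$ that meets fewer than $\mu'$ classes and satisfies $P'B_{6\ell} = G$. Then $G$ is covered by finitely many sets $gKh = gh(h^{-1}Kh)$. This is impossible, since a group is never a finite union of cosets of subgroups of infinite index \cite{Ne54}.

By iteration, it suffices to treat $n = 1$. Let $r_1 = 13\ell r + 6\ell$. As $G$ is one-ended, there is $r_2$ such that $G \setminus B_{r_2}$ lies in one component of $G \setminus B_{r_1}$. Choose $r_3 \geq 13\ell(r_2+1)$ such that every ball of radius $r_3$ contains $\mu + |B_{r_2}|$ pairwise inequivalent points of $P$. There are $r_4$ and a set $E$, connected in the Cayley graph, with $B_{r_3} \setminus B_{r_2} \subset E \subset B_{r_4} \setminus B_{r_1}$.

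For every $p$, the set $\nu(pE)$ is connected and lies in $N(p,r_4) \setminus N(p,r)$. It contains all points of $P$ in $p(B_{r_3} \setminus B_{r_2})$. These include the $\Gamma$-sphere of radius $r_2+1$ and $\mu$ pairwise inequivalent vertices.

(b) A one-ended group is not virtually cyclic, so its growth is at least quadratic \cite{Ju71}. By \cite{CoSa93}, the number of Cayley edges leaving a finite set then tends to infinity with the size of the set. Apply this to $\nu^{-1}(F)$ for $F \subset P$. The map $\nu$ sends the edges leaving $\nu^{-1}(F)$ to edges leaving $F$, and has bounded fibers.
\end{proof}

A UFO provides a small separating set. We need one that is also crossed by a proportional number of short disjoint paths.

\begin{lemma}
\label{lem:Bottleneck}
Let $G$ have thin walls, and let $R \in \N$. There is a set $W \subset P$ with property A such that the following holds for every function $f : \N \to \N$. There are $t \in \N$, a finite nonempty set $Z \subset P$, and at least $|Z|/4$ disjoint paths $D_j$ of length at most $t$, each from a vertex $u_j \in W$ to a vertex $o_j$, such that
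\begin{enumerate}
\item[(i)] all the balls $N(u_j,R)$ and $N(o_j,R)$ are disjoint from each other and from $Z$,
\item[(ii)] $Z$ $f(t)$-separates $N(u_j,R)$ from $N(o_j,R)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first move the UFOs to $\Gamma$. Take $k$ and $W'$ from the definition of thin walls, for a value of $\lambda$ chosen below, and put $W = \nu(W')$. Given $r \geq 2R$, let $(U,Z',O)$ be a $(\lambda,k,13\ell(r+1))$-UFO with $U \subset W'$. Apply $\nu$ to its matched pairs, and put $Z_0 = P \cap Z'B_{13\ell}$. A path of length at most $r$ from $\nu(U)$ to $\nu(O)$ gives a Cayley walk of length at most $13\ell(r+1)$ from $U$ to $O$ that stays within $13\ell$ of the path. So $Z_0$ $r$-separates $\nu(U)$ from $\nu(O)$.

Discard the pairs whose two balls of radius $R$ meet. The first vertex of such a pair is within $2R$ of $Z_0$, so there are $O(|Z'|)$ of them. Then greedily keep a fixed fraction of the remaining pairs so that all their balls of radius $R$ are disjoint. The constants in both steps are independent of $\lambda$, $k$ and $r$. For a large enough $\lambda$, we are left with $n \geq 1$ pairs $(u_j,o_j)$, indexed by a set $J_0$, such that $\dist_\Gamma(u_j,o_j) \leq k$ and $|Z_0| \leq n/4$.

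Write $\Delta_r = \Delta^{r+1}$, which bounds the size of a ball of radius $r$. Choose $e$ with $2^e \geq \Delta_k$. Put $r_e = k$, and for $i = e-1,\ldots,0$, put
\[ t_i = 8\Delta_k\Delta_{r_{i+1}}, \qquad r_i = k + f(t_i) + 2R. \]
Take $J_0$ and $Z_0$ as above for $r = r_0$. At stage $i \leq e$, we have $J_i \subset J_0$ and a set $Z_i$ that $r_i$-separates $\{u_j \;|\; j \in J_i\}$ from $\{o_j \;|\; j \in J_i\}$, with
\[ |Z_i| \leq 2^{-i} n/4, \qquad |J_i| \geq n - \sum_{i' < i} |Z_{i'}| > n/2. \]
Since $r_i \geq k$, every $u_j$ with $j \in J_i$ is within $k$ of $Z_i$. Thus $|Z_i| > n/(2\Delta_k)$, and in particular $i < e$.

Let $J_{i+1}$ consist of those $j \in J_i$ whose two balls avoid $Z_i$. As the balls are disjoint, at most $|Z_i|$ indices are lost. Let $V$ be the union of the balls $N(u_j,r_{i+1})$ for $j \in J_{i+1}$. Suppose that some set $Z_{i+1}$ of size at most $|Z_i|/2$ meets every path in $V$ from $\{u_j \;|\; j \in J_{i+1}\}$ to $\{o_j \;|\; j \in J_{i+1}\}$. Then $Z_{i+1}$ $r_{i+1}$-separates these sets in $\Gamma$, and we go on to stage $i+1$.

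As stage $e$ is never reached, at some stage there is no such set. By Menger's theorem, $V$ then contains more than $|Z_i|/2 > n/(4\Delta_k)$ disjoint paths between the two sets. Since $|V| \leq n\Delta_{r_{i+1}}$, at least half of them have length at most $t_i$. Take these paths, rename their endpoints, and put $t = t_i$ and $Z = Z_i$. Then (i) holds. A path of length at most $f(t)$ between the two balls in (ii) extends inside the balls to a walk of length at most $r_i$ between their centers. This walk meets $Z$, and it must do so outside the balls.
\end{proof}

We also need the following two results on finite multigraphs. The first is the guarantee of the rounding algorithm in \cite{LaNaSaSi09}; see also \cite{LoVi09}, where it is slightly improved.

\begin{theorem}[\cite{LaNaSaSi09}]
\label{thm:Degree}
Let a requirement $r(u,v) \in \N$ be given for each pair of vertices, and a bound $b(v) \in \N$ for some of the vertices. Suppose that the edges have weights in $[0,1]$ such that every cut between $u$ and $v$ has weight at least $r(u,v)$, and the edges at each bounded vertex $v$ have total weight at most $b(v)$. Then there is a subgraph with $r(u,v)$ edge-disjoint paths between all $u$ and $v$, in which each bounded vertex $v$ has degree at most $2b(v)+3$.
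\end{theorem}

\begin{theorem}[\cite{ChSh08}]
\label{thm:Forests}
Suppose that all degrees are even, and that each of several disjoint pairs of vertices is joined by $2m$ edge-disjoint paths. Then there are $m$ edge-disjoint forests, each of which joins every one of the pairs.
\end{theorem}

\begin{lemma}
\label{lem:Packing}
Consider a finite multigraph with disjoint pairs of vertices, called terminals, in which all other vertices have degree at most $\Delta$. If each pair is joined by $m\Delta$ edge-disjoint paths, then there are $m$ forests, each joining every pair, such that every nonterminal lies in at most $5$ of them.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:Degree} with all weights $1/\Delta$, requirement $m$ for the given pairs, and bound $1$ for the nonterminals. Double every edge of the resulting subgraph, apply Theorem~\ref{thm:Forests}, and prune each forest to the union of its paths between paired terminals. A nonterminal has at most $10$ edges, and each forest that contains it uses at least two of them.
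\end{proof}

It is important that the number $5$ does not depend on $\Delta$. The graph $\Gamma$ depends on $\ell$, which was chosen after the number of tracks.

The last ingredient is only used for (4). It is a part of \cite[Lemma~7]{To15}, with the first layer of that lemma giving the marks.

\begin{lemma}[\cite{To15}]
\label{lem:Grids}
For every $n \in \N$, there is a countable SFT $Q$ on $\Z^2$, some of whose symbols are marked, with the following properties. In each configuration, the marked symbols lie in finitely many columns. For all $k \geq 2$ and $1 \leq a \leq \binom{n+k}{k}$, some configuration has a marked symbol at every $(i,j) \in [0,ak]^2$ with $i \equiv 0 \bmod k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We use the subshift $X$ constructed above, which is strongly irreducible by Lemma~\ref{lem:Irreducible}. Proposition~\ref{prop:Finite} gives $(1 \Rightarrow 2)$, and (2) implies (3) and (4).

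$(3 \Rightarrow 1)$: Suppose that $Y$ is infinite and $A(X,Y)$ is sofic, and take $C$ and $\theta$ from Lemma~\ref{lem:Counting} with $X' = X$. We will store a table of $M$ bits at both ends of each path given by Lemma~\ref{lem:Bottleneck}. The path will carry one entry of the table, selected by inputs that are shared among many paths. The parameters are chosen in the following order.
\begin{itemize}
\item Choose an integer $M > 16C$, and put $m = 2^M$, $\mu = m^2$ and $q = m\Delta$. Take $R_0$ for this $q$ from Lemma~\ref{lem:Shells}(b).
\item Choose $R$ such that every set $N(p,R) \setminus N(p,R_0)$ contains disjoint shells $\Sigma_{p,1},\ldots,\Sigma_{p,m}$ and $\Sigma'_{p,1},\ldots,\Sigma'_{p,M}$ around $p$. Take $W$ for this $R$ from Lemma~\ref{lem:Bottleneck}.
\item For each $t$, choose $\tau(t)$ such that every set $N(p,\tau(t)) \setminus N(p,t+R)$ contains $q$ disjoint shells around $p$.
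\item For each $t$, use (A) to choose $\rho(t)$ such that every finite $U \subset W$ has a subset $U'$ of size at least $|U|/2$ for which all components of $\bigcup_{u \in U'} N(u,\tau(t))$ have $\Gamma$-diameter at most $\rho(t)$.
\end{itemize}
Apply Lemma~\ref{lem:Bottleneck} with $f(t) = \theta(\rho(t))$ to obtain $t$, $Z$ and the paths $D_j$, and write $\tau = \tau(t)$ and $\rho = \rho(t)$. Keep a set $J$ of at least $|Z|/8$ indices such that the components of $\Omega = \bigcup_{j \in J} N(u_j,\tau)$ have $\Gamma$-diameter at most $\rho$. We call the vertices $u_j$ and $o_j$ for $j \in J$ \emph{hubs}. Note that $D_j$, $N(u_j,R)$ and $N(o_j,R)$ all lie in $N(u_j,\tau)$.

\begin{claim}
\label{cl:Wires}
There are sets $T_1,\ldots,T_m \subset \Omega$ with the following properties. For all $i$ and all $j \in J$, some component $T_{i,j}$ of $T_i$ contains $\Sigma_{u_j,i}$ and meets all the chosen shells $\Sigma'_{u_j,c}$ and $\Sigma'_{o_j,c}$. Every vertex lies in at most $6$ of the sets $T_i$ and $\Sigma'_{p,c}$, where $p$ ranges over the hubs.
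\end{claim}

\begin{proof}[Proof of Claim]
In the subgraph induced by $\Omega$, contract the ball $N(p,R_0)$ of each hub $p$ to a terminal $\bar p$. We show that $\bar u_j$ and $\bar o_j$ remain connected after the removal of any fewer than $q$ edges. Among $q$ disjoint shells in $N(u_j,\tau) \setminus N(u_j,t+R)$, one shell $\Sigma$ spans no removed edge. Let $F$ be the set of vertices that can still be reached from $N(u_j,R_0)$ in $\Omega$. If $F$ missed $\Sigma$, it would lie strictly inside the sphere contained in $\Sigma$. All edges of $\Gamma$ leaving $F$ would then be removed edges, which contradicts the choice of $R_0$. The same argument applies to $N(o_j,R_0)$. Thus both balls are still joined to $\Sigma$, which is still connected.

By Menger's theorem and Lemma~\ref{lem:Packing}, there are $m$ forests that join $\bar u_j$ to $\bar o_j$ for all $j \in J$, with each nonterminal in at most $5$ of them. Let $T_i$ consist of the nonterminals of the $i$th forest and the shells $\Sigma_{p,i}$ of all hubs $p$. The overlap bound holds because the chosen shells of all hubs are disjoint.

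Cut the path from $\bar u_j$ to $\bar o_j$ in the $i$th forest at its terminals. A piece from $\bar p$ to $\bar p'$ is a path in $\Gamma$ from $N(p,R_0)$ to $N(p',R_0)$ whose interior vertices are nonterminals. Since $N(p,R)$ and $N(p',R)$ are disjoint, the interior of this piece meets all the chosen shells of $p$ and $p'$. In particular, it joins $\Sigma_{p,i}$ to $\Sigma_{p',i}$ within $T_i$. All these interiors thus lie in the component of $T_i$ that contains $\Sigma_{u_j,i}$, which proves the claim.
\end{proof}

Introduce one input for each pair consisting of an index $i$ and a component of $T_i$ of the form $T_{i,j}$, with that component as its wire. For $j \in J$, let $\alpha_j$ be the vector of the $m$ inputs belonging to $(1,T_{1,j}),\ldots,(m,T_{m,j})$. Different indices $j$ may share inputs.

\begin{claim}
\label{cl:Holes}
The holes can be chosen so that for at least half of all $j \in J$, the vector $\alpha_j$ takes at least $M$ values as $y$ ranges over $Y$.
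\end{claim}

\begin{proof}[Proof of Claim]
The wire of each input contains a shell, and hence $\mu$ pairwise inequivalent vertices. Choose its hole uniformly among these, independently for all inputs. For a given $j$, two of the $m$ holes of $\alpha_j$ are equivalent with probability at most $\binom{m}{2}/\mu < 1/2$. So for some choice, at least half of all $j$ have pairwise inequivalent holes. For such $j$, the coordinates of $\alpha_j$ are $2^M$ distinct binary functions on $Y$. A vector that takes $e$ values has at most $2^e$ distinct coordinate functions, so $e \geq M$.
\end{proof}

Let $J' \subset J$ be the set of these indices, and for $j \in J'$, let $w_{j,1},\ldots,w_{j,M}$ be distinct values of $\alpha_j$. Introduce a variable $\delta_j$ with wire $D_j$, and put $I = J' \times \{1,\ldots,M\}$. For each $(j,c) \in I$, the formula $\Phi(a,b)$ has the two clauses
\[ (\alpha_j = w_{j,c}) \Rightarrow (\delta_j = a_{j,c}) \qquad \text{and} \qquad (\alpha_j = w_{j,c}) \Rightarrow (\delta_j = b_{j,c}), \]
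with the wires $\Sigma'_{u_j,c}$ and $\Sigma'_{o_j,c}$, respectively. Both wires meet $D_j$ and every $T_{i,j}$, so we can choose contacts. By Claim~\ref{cl:Wires} and the disjointness of the paths $D_j$, every vertex lies on at most $7$ wires.

This is a comparator of radius $\rho$. Condition (C1) holds because for each $y$ and $j$, at most one $c$ satisfies $\alpha_j = w_{j,c}$. For (C2), take the two clauses above and a point $y$ at which $\alpha_j = w_{j,c}$. All the wires involved lie in the component of $u_j$ in $\Omega$. The contacts of the two variable signs lie in $N(u_j,R)$ and $N(o_j,R)$, so $Z$ is a $\theta(\rho)$-cut. But $|I| \geq M|Z|/16 > C|Z|$, contradicting Lemma~\ref{lem:Counting}.

$(4 \Rightarrow 1)$: Let $G = \Z^d$. We choose the generators so that $\dist$ is given by the maximum norm, and take $P = L\Z^d$ with $L = 6\ell+1$. The windows of the points of $P$ then tile $\Z^d$. Let $Q$ be given by Lemma~\ref{lem:Grids} for the parameter $d+1$. Consider the SFT of all tuples $(x,\beta,z^1,\ldots,z^d)$ such that
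\begin{itemize}
\item $(x,\beta) \in \tilde X$,
\item $z^i$ is a configuration of $Q$ in the coordinates $(v_i,v_{i+1})$, with indices modulo $d$, and is constant in the other directions,
\item $(x,\beta)_v = (x,\beta)_{v+Le_i}$ unless $z^i$ has a marked symbol within distance $2L$ of $v$.
\end{itemize}
There are countably many choices for the $z^i$. Once they are fixed, the last equation holds whenever $|v_i|$ is large, so $(x,\beta)$ is determined by its restriction to a finite box. Thus the SFT is countable. Let $X_c \subset X$ be its projection to the first layer.

Suppose that $Y$ is infinite. Then its binary image has no common period in some coordinate direction. We assume that this direction is $e_1$, as the layout below works equally well with its axes permuted. Let $k \geq 3$ be large and $n = k^d$. The sequences $([y_{ikLe_1} = s])_{i \in \Z}$ for $y \in Y$ form an infinite $\Z$-subshift. By the Morse--Hedlund theorem, it contains $n$ distinct words $w_1,\ldots,w_n$ of length $n$. Put $w_{n+c} = w_c$.

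For $1 \leq i \leq n$, $0 \leq c \leq 2n$ and $\vec u \in \{1,\ldots,n\}^{d-2}$, the \emph{node} $\langle i,c,\vec u \rangle$ is the point $kL(i,c,\vec u)$. Two nodes that differ by $kL$ in one coordinate are joined by a straight \emph{segment} of points of $P$. We use five kinds of wires, each a single node or a union of segments. Here $\vec 1 = (1,\ldots,1)$.
\begin{itemize}
\item The input $\alpha_i$ runs from its hole $\langle i,0,\vec 1 \rangle$ to $\langle i,2n,\vec 1 \rangle$. We write $\alpha = (\alpha_1,\ldots,\alpha_n)$.
\item The variable $\delta_j$, for $j = (i,\vec u)$, runs from $\langle i,1,\vec u \rangle$ to $\langle i,2n,\vec u \rangle$.
\item The variable $\gamma_c$, for $1 \leq c \leq 2n$, is a tree of segments spanning the nodes with second coordinate $c$.
\item The clause $(\alpha = w_c) \Rightarrow \gamma_c$, for $1 \leq c \leq 2n$, runs from $\langle 1,c,\vec 1 \rangle$ to $\langle n,c,\vec 1 \rangle$.
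\item For $j = (i,\vec u)$ and $1 \leq c \leq n$, the clause $\gamma_c \Rightarrow (\delta_j = a_{j,c})$ occupies the node $\langle i,c,\vec u \rangle$, and the clause $\gamma_{n+c} \Rightarrow (\delta_j = b_{j,c})$ occupies $\langle i,n+c,\vec u \rangle$.
\end{itemize}
Every vertex lies on at most one wire of each kind, and we place all contacts at nodes. This is a comparator with $|I| = n^d$. For (C1), set $\gamma_c = [\alpha = w_c]$, and for (C2), take $y$ with $\alpha = w_c$. The outer vertex boundary $Z$ in $\Gamma$ of the box $P \cap [0,nkL]^d$ is an $r$-cut for every $r$, since an edge of $\Gamma$ changes each coordinate by at most $2L$. We have $|Z| = O((nk)^{d-1})$, so $|I|/|Z| \to \infty$ as $k \to \infty$.

By Lemma~\ref{lem:Counting}, it remains to show that $x = x_{\Phi(a,a)}^{(y)} \in X_c$ for all $a$ and all $y \in Y$. Give each kind of wire its own pair of tracks. Let the spanning trees follow the segments and have their roots at nodes, and list each clause wire in its linear order. Then all interior vertices of a segment have the same label. We can choose $\beta$ with $(x,\beta) \in \tilde X$ so that it is also constant on the interior vertices of each segment, and zero outside the wires.

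It follows that $(x,\beta)_v \neq (x,\beta)_{v+Le_i}$ only if $v$ is within $2L$ of a point of $[0,2nkL]^d$ whose $i$th coordinate is divisible by $kL$. For large $k$ we have $2n \leq \binom{d+1+kL}{kL}$, so Lemma~\ref{lem:Grids} provides a configuration $z^i$ in which all these points are marked. Hence $x \in X_c$, and $A(X_c,Y)$ is not sofic.
\end{proof}

\section{Further Discussion}

Say that a group \emph{satisfies the dichotomy} if conditions (1) and (2) of Theorem~\ref{thm:Main} are equivalent for all of its subshifts $Y$. In two classes of groups, we now know exactly when this happens.

\begin{corollary}
An infinite finitely generated amenable group satisfies the dichotomy if and only if it is not virtually cyclic.
\end{corollary}

\begin{proof}
If the group is not virtually cyclic, then it is one-ended by Stallings' theorem, so Lemma~\ref{lem:Examples}(a) and Theorem~\ref{thm:Main} apply. Otherwise, the binary full shift satisfies (2) by Proposition~\ref{prop:Cyclic}.
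\end{proof}

\begin{corollary}
A one-ended right-angled Artin group satisfies the dichotomy if and only if its defining graph is complete or can be disconnected by removing a clique.
\end{corollary}

\begin{proof}
In the first case the group is abelian, and in the second it splits over an abelian subgroup, so it has thin walls by Lemma~\ref{lem:Examples}. In all other cases it is self-simulable \cite[Theorem~1.2]{BlSa26}. As its word problem is decidable, the binary full shift then satisfies (2) by Proposition~\ref{prop:SelfSim}.
\end{proof}

In particular, the dichotomy holds for $\Z \times F_2$ and fails for $F_2 \times F_2$. Thus amenability is not necessary for it, and one-endedness is not sufficient. By Lemma~\ref{lem:Examples}(b), it also holds for the Baumslag--Solitar groups and for the fundamental groups of closed orientable surfaces of positive genus.

Theorem~\ref{thm:Main} covers every one-ended group in the list of extraterrestrial groups in \cite[Theorem~C]{BaBlSaSa25}. We used property A only to confine the wires of the inputs to sets of bounded diameter, but we have not been able to remove it.

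\begin{problem}
Does every one-ended extraterrestrial group satisfy the dichotomy?
\end{problem}

It is asked in \cite{BaBlSaSa25} whether every extraterrestrial group falls under case (b) of Lemma~\ref{lem:Examples}, and whether every other group is self-simulable in a suitably relativized sense. If both are true, then Theorem~\ref{thm:Main} and Proposition~\ref{prop:SelfSim} settle the dichotomy for all one-ended groups with decidable word problem. Our shells do not exist in groups with several ends, and these need a different argument.

\begin{problem}
Which finitely generated groups with infinitely many ends satisfy the dichotomy?
\end{problem}

Finally, neither $X$ nor $X_c$ is constructed to be deterministic, so our results do not address the problem of \cite{To15} on extensions of downward deterministic sofic shifts.

\begin{thebibliography}{99}

\bibitem{AuBaSa17} N. Aubrun, S. Barbieri and M. Sablik, \emph{A notion of effectiveness for subshifts on finitely generated groups}, Theoret. Comput. Sci. \textbf{661} (2017), 35--55.

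\bibitem{BaBlSaSa25} S. Barbieri, K. Blot, M. Sablik and V. Salo, \emph{A geometric obstruction to self-simulation for groups}, arXiv:2510.10291.

\bibitem{BaSaSa21} S. Barbieri, M. Sablik and V. Salo, \emph{Self-simulable groups}, arXiv:2104.05141.

\bibitem{BlSa26} K. Blot and V. Salo, \emph{Self-simulability of graph products}, arXiv:2605.20945.

\bibitem{BrNiSpWiWr13} J. Brodzki, G. A. Niblo, J. \v{S}pakula, R. Willett and N. Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. \textbf{7} (2013), 583--603.

\bibitem{ChSh08} C. Chekuri and F. B. Shepherd, \emph{Approximate integer decompositions for undirected network design problems}, SIAM J. Discrete Math. \textbf{23} (2008/09), 163--177.

\bibitem{ChTeWaYu08} X. Chen, R. Tessera, X. Wang and G. Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. \textbf{218} (2008), 1496--1511.

\bibitem{CoSa93} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

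\bibitem{DeRo22} J. Destombes and A. Romashchenko, \emph{Resource-bounded Kolmogorov complexity provides an obstacle to soficness of multidimensional shifts}, arXiv:1805.03929.

\bibitem{GlMi26} N. Gladkov and I. Mitrofanov, \emph{The Odd Shift is not sofic in dimensions $d \geq 3$}, arXiv:2611.21008.

\bibitem{Ju71} J. Justin, \emph{Groupes et semi-groupes \`a croissance lin\'eaire}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{273} (1971), A212--A214.

\bibitem{KaMo01} J. Kari and C. Moore, \emph{New results on alternating and non-deterministic two-dimensional finite-state automata}, STACS 2001, Lecture Notes in Comput. Sci. \textbf{2010}, Springer, 396--406.

\bibitem{KaMa13} S. Kass and K. Madden, \emph{A sufficient condition for non-soficness of higher-dimensional subshifts}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3803--3816.

\bibitem{LaNaSaSi09} L. C. Lau, J. Naor, M. R. Salavatipour and M. Singh, \emph{Survivable network design with degree or order constraints}, SIAM J. Comput. \textbf{39} (2009), 1062--1087.

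\bibitem{LoMaPa13} E. Louidor, B. Marcus and R. Pavlov, \emph{Independence entropy of $\Z^d$-shift spaces}, Acta Appl. Math. \textbf{126} (2013), 297--317.

\bibitem{LoVi09} A. Louis and N. K. Vishnoi, \emph{Improved algorithm for degree bounded survivable network design problem}, arXiv:0911.4544.

\bibitem{Ne54} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{Sc77} P. Scott, \emph{Ends of pairs of groups}, J. Pure Appl. Algebra \textbf{11} (1977), 179--198.

\bibitem{Se60} M. Sekanina, \emph{On an ordering of the set of vertices of a connected graph}, Publ. Fac. Sci. Univ. Brno \textbf{412} (1960), 137--142.

\bibitem{To15} I. T\"orm\"a, \emph{Quantifier extensions of multidimensional sofic shifts}, Proc. Amer. Math. Soc. \textbf{143} (2015), 4775--4790. Numbering follows arXiv:1401.2294.

\end{thebibliography}

\end{document}
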